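\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\tsd}{\operatorname{t.s.d}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\lmin}{\lambda_{\min}}

\begin{document}
\title{Irrational and transcendental diagonal $F$-thresholds}
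\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a standard graded algebra of prime characteristic $p$. Its diagonal $F$-threshold $c(R)$ measures the linear growth in $q$ of the top socle degree of $R/\m^{[q]}$, and is known to be rational in dimension two. We show that for every $p$ rationality fails in dimension three, both for normal domains with an isolated singularity and for hypersurfaces. We then allow the dimension to grow and require $R$ to be a strongly $F$-regular hypersurface over $\F_p$. In this class, every real algebraic number is congruent modulo $\Z$ to some $c(R)$, and $c(R)$ can be transcendental.
\end{abstract}

\maketitle

\section{Introduction}

We begin with our conventions. The letter $p$ denotes a prime and $q=p^e$ a varying power of it. For an ideal $I$ in characteristic $p$, the ideal $I^{[q]}$ is generated by the $q$-th powers of the elements of $I$. A \emph{graded algebra} is a finitely generated $\mathbb N$-graded algebra whose part of degree zero is a field $k$. Its homogeneous maximal ideal is written $\m$, and it is \emph{standard} if it is generated in degree one. For a graded module $M$ of finite length, the top socle degree $\tsd(M)$ is the largest $n$ with $M_n\ne0$; we put $\tsd(0)=-\infty$. The symbol $O(1)$ stands for a quantity bounded independently of $q$. All our constructions take place over $k=\F_p$.

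Let $R$ be standard graded and let $I$ be a homogeneous $\m$-primary ideal. Following Li \cite{L}, the \emph{diagonal $F$-thresholds} of $R$ are
\[
c^I(R)=\lim_{q\to\infty}\frac{\tsd(R/I^{[q]})}{q},\qquad c(R)=c^{\m}(R).
\]
Since $\tsd(R/I^{[q]})=\max\{r\mid \m^r\not\subseteq I^{[q]}\}$, the number $c^I(R)$ is the $F$-threshold of $\m$ with respect to $I$ in the sense of \cite{MTW,HMTW}. It is unchanged by localization at $\m$ and by extension of $k$. The limit exists for complete intersections by \cite{L}, and in general by a theorem of De Stefani, N\'u\~nez-Betancourt and P\'erez \cite{DNP}.

This paper is about the following question: which real numbers are diagonal $F$-thresholds? In polynomial rings all $F$-thresholds are rational \cite{BMS}. Li \cite{L} expressed $c^I(R)$ through Harder--Narasimhan slopes for two-dimensional normal domains, under a condition on the degrees of the generators of $I$. Trivedi and Watanabe \cite{TW} and Trivedi \cite{T} extended this, proving rationality for all two-dimensional standard graded domains. In higher dimension there are computations for special families, such as the determinantal and Pfaffian hypersurfaces of \cite{BRRS}. To our knowledge, no irrational $F$-threshold, diagonal or not, has been exhibited before.

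More is known for related invariants. Hilbert--Kunz multiplicities can be irrational by Brenner \cite{B}, and transcendental by Das, Landsittel and Pham \cite{DLP} and by Truong \cite{Tr}. Ajit \cite{A} found irrational $F$-jumping numbers in rings that are not $\Q$-Gorenstein. Like \cite{B} and \cite{A}, we use the irrational boundary of a cone of divisors, an idea that goes back to Cutkosky (see \cite{C}).

The sections are arranged as follows. In Section~\ref{three} we show that the rationality theorem stops exactly at dimension two. For every $p$ we construct a three-dimensional normal standard graded domain with an isolated singularity and irrational $c(R)$ (Theorem~\ref{normal}). We also construct a three-dimensional hypersurface domain with $c(R)=(15-\sqrt5)/6$ (Theorem~\ref{hyp}).

Sections~\ref{eigen} and~\ref{reduction} contain two general constructions. Theorem~\ref{transfer} turns the maximum of the smallest eigenvalue of a linear family of symmetric matrices into a top socle degree. The maximum is taken over the multidegrees in which a quotient by a Frobenius power is nonzero. Theorem~\ref{universal} shows that, up to adding an integer, the threshold of any homogeneous $\m$-primary ideal in any graded algebra over $\F_p$ is the number $c(R)$ of a strongly $F$-regular hypersurface.

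In Section~\ref{values} we combine them to prove our main result, Theorem~\ref{main}. For every $p$, the numbers $c(R)$ of strongly $F$-regular standard graded hypersurfaces over $\F_p$ represent every real algebraic number modulo $\Z$. They also represent an explicit transcendental number. Two elementary lemmas needed there are proved in Section~\ref{elementary}. The hypersurfaces of Theorem~\ref{main} have large dimension, and we do not determine the least dimension in which a transcendental value occurs.

\section{Top socle degree of Frobenius powers in dimension three}\label{three}

The result that we compare against is the following; see \cite{L,TW} and \cite[Theorems A and C]{T}.

\begin{theorem}[Li, Trivedi--Watanabe, Trivedi]\label{dimtwo}
If $R$ is a two-dimensional standard graded domain over a perfect field of characteristic $p$, then $c^I(R)\in\Q$ for every homogeneous $\m$-primary ideal $I$.
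\end{theorem}

We shall pass freely between a graded algebra and its finite extensions. The next lemma justifies this.

\begin{lemma}\label{finite}
Let $T$ be a graded algebra and $J$ a homogeneous $\m$-primary ideal. If $M,N$ are nonzero finitely generated graded $T$-modules with $\Supp N\subseteq\Supp M$, then
\[
\tsd(N/J^{[q]}N)\le \tsd(M/J^{[q]}M)+O(1).
\]
In particular, $\tsd(T/J^{[q]})=\tsd(T'/J^{[q]}T')+O(1)$ for every finite degree-preserving extension $T\subseteq T'$.
\end{lemma}

\begin{proof}
Write $t_q(M)=\tsd(M/J^{[q]}M)$. An exact sequence $M_1\to M_2\to M_3\to0$ gives $t_q(M_3)\le t_q(M_2)\le\max\{t_q(M_1),t_q(M_3)\}$. We use induction on $\dim N$. A graded prime filtration reduces us to $N=T/\mathfrak p$ with $\mathfrak p\in\Supp M$. Then $M/\mathfrak pM$ has positive rank over $T/\mathfrak p$, so there is a nonzero graded map $M(a)\to T/\mathfrak p$ for some $a$. Its cokernel $C$ is zero or has smaller dimension, and $\Supp C\subseteq\Supp M$. Now $t_q(T/\mathfrak p)\le\max\{t_q(M)-a,t_q(C)\}$, and the induction hypothesis applies to $C$.
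\end{proof}

By the lemma, $c^I(R)$ is the maximum of the thresholds of the irreducible components of $R$. A one-dimensional standard graded domain has a finite extension $k'[t]$ with $\deg t=1$, so its thresholds are integers. Hence Theorem~\ref{dimtwo} holds for all standard graded algebras of dimension at most two over a perfect field.

\medskip
\noindent{\bf Line bundles on powers of an elliptic curve}
\smallskip

Fix an elliptic curve $E$ over $\F_p$ with a rational point $\epsilon$ of order two. One can take $y^2=x^3-x$ for odd $p$ and $y^2+xy=x^3+1$ for $p=2$. Let $\pi$ be its Frobenius endomorphism. We regard $\Z[\pi]$ as an imaginary quadratic order in $\mathbb C$, with $\pi\bar\pi=p$.

Identify $E^g$ with its dual by the product principal polarization. We say that a line bundle $L$ on $E^g$ \emph{has matrix} $A$ if the associated homomorphism $\phi_L$ is given by the Hermitian matrix $A$ over $\Z[\pi]$. Matrices add under tensor product and are unchanged by translation. The pullback of $L$ by a homomorphism with matrix $U$ has matrix $\bar U^{t}AU$.

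For $v\in\Z^g$, the pullback of the origin under $v^t\colon E^g\to E$ has matrix $vv^t$. The matrices $vv^t$ with $v=e_i$ or $v=e_i+e_j$ $(i<j)$ form a basis of the symmetric integer matrices. We therefore obtain an additive assignment $A\mapsto D_A$ of divisors to symmetric integer matrices, such that $L_A=\cO(D_A)$ has matrix $A$.

\begin{fact}\label{index}
Let $L$ be a line bundle on $E^g$ with matrix $A$.
\begin{itemize}
\item[(1)] If $\det A\ne0$, then $H^i(L)\ne0$ exactly when $i$ is the number of negative eigenvalues of $A$. The same holds for any line bundle on an abelian variety whose pullback under an isogeny is $L$.
\item[(2)] $L$ is ample if and only if $A$ is positive definite.
\item[(3)] If $H^g(L)\ne0$, then $A$ is negative semidefinite.
\end{itemize}
\end{fact}

These statements follow from \cite[\S16]{Mu}. Indeed $\chi(L)^2=\deg\phi_L=(\det A)^2$, and hence $\chi(L\otimes L_{tI})=\det(A+tI)$. By the index theorem, a line bundle with $\chi\ne0$ has cohomology in a single degree. That degree is the number of positive roots of its Hilbert polynomial with respect to any polarization, so it is invariant under isogeny. For (3), Serre duality makes $L^{-1}$ effective, hence nef.

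\begin{theorem}\label{normal}
For every $p$ there is a three-dimensional normal standard graded domain $R$ over $\F_p$, with an isolated singularity, such that $c(R)$ is irrational. More precisely, there is an integer $m\ge1$ such that, with $\lambda=m(7+\sqrt5)$,
\[
\tsd(R/\m^{[q]})=\Big\lfloor \frac{\lambda}{\lambda-2}\,q\Big\rfloor\qquad\text{for } q\gg0.
\]
\end{theorem}

\begin{proof}
Let $Y=E\times E$, let $G\subset Y$ be the subgroup generated by $(\epsilon,\epsilon)$, and let $\rho\colon Y\to X=Y/G$ be the quotient. This is an \'etale isogeny of degree two. Put $\Lambda_0=\left(\begin{smallmatrix}4&1\\1&3\end{smallmatrix}\right)$. The norm of $L_{\Lambda_0}$ is an ample line bundle on $X$ whose pullback has matrix $2\Lambda_0$. Let $L$ be its $m$-th power, with $m$ chosen so that
\[
R=\bigoplus_{n\ge0}H^0(X,L^n)
\]
is standard graded. Then $R$ is a normal domain of dimension three with an isolated singularity. The matrix $\Lambda=2m\Lambda_0$ of $\rho^*L$ has eigenvalues $\lambda_\pm=m(7\pm\sqrt5)$, and $2<\lambda_-<\lambda_+<2\lambda_-$.

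We first resolve the ideal sheaf $\cI$ of the origin of $X$. The curves
\[
C_1=\{0\}\times E+E\times\{\epsilon\},\qquad C_2=\{\epsilon\}\times E+E\times\{0\}
\]
both have matrix $I$. They are exchanged by $G$, and they meet transversally in $G$. So the trace map $\rho_*\cO(-C_1)\to\cO_X$ pulls back to the sum map $\cO(-C_1)\oplus\cO(-C_2)\to\cO_Y$. The latter has image $\rho^*\cI$ and kernel $\cO(-C_1-C_2)$. By faithful flatness there is an exact sequence
\begin{equation}\label{res}
0\to\mathcal A\to\rho_*\cO(-C_1)\to\cI\to0,
\end{equation}
where $\mathcal A$ is a line bundle and $\rho^*\mathcal A$ has matrix $-2I$.

Let $n>q=p^e$, and write $\pi$ also for the Frobenius endomorphism of $X$. On $X\times X$ put
\[
\cL=p_1^*L^{n-q}\otimes(\pi^ep_1+p_2)^*L .
\]
The automorphism $(x,z)\mapsto(x,\pi^ex+z)$ identifies $\cL$ with $L^{n-q}\boxtimes L$. Thus $H^0(\cL)=R_{n-q}\otimes R_1$ and $H^1(\cL)=0$. Restriction to $X\times\{0\}$ is the map $R_{n-q}\otimes R_1\to R_n$, $s\otimes x\mapsto sx^q$. Therefore
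\[
(R/\m^{[q]})_n\cong H^1(X\times X,\cL\otimes p_2^*\cI).
\]
From (\ref{res}) we get
\[
0\to\cN_2\to(1\times\rho)_*\cN_1\to\cL\otimes p_2^*\cI\to0,
\]
where $\cN_2=\cL\otimes p_2^*\mathcal A$ and $\cN_1=(1\times\rho)^*\cL\otimes p_2^*\cO(-C_1)$. For $i=1,2$, the pullback of $\cN_i$ to $Y\times Y$ has matrix
\[
\begin{pmatrix}n\Lambda&\bar\pi^e\Lambda\\ \pi^e\Lambda&\Lambda-iI\end{pmatrix}.
\]
The block $n\Lambda$ is positive definite. Its Schur complement is $(1-q/n)\Lambda-iI$, which is nonsingular because $\lambda_\pm$ are irrational.

Suppose that $n/q>\lambda_-/(\lambda_--1)$. Then $\cN_1$ has no higher cohomology by Fact~\ref{index}, so $(R/\m^{[q]})_n\cong H^2(\cN_2)$. This group is nonzero exactly when $(1-q/n)\lambda_+<2$, that is, when $n/q<\lambda_+/(\lambda_+-2)$. Finally, $\lambda_+<2\lambda_-$ says that $\lambda_-/(\lambda_--1)<\lambda_+/(\lambda_+-2)$. The formula follows.
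\end{proof}

The sequence (\ref{res}) is a resolution by semihomogeneous bundles. Resolutions of this kind are used by Rojas \cite{R} and Ito \cite{I} to study the basepoint-freeness threshold of abelian surfaces.

\begin{theorem}\label{hyp}
For every $p$ there is a form $f\in\F_p[x_1,x_2,x_3,x_4]$ such that $R=\F_p[x_1,x_2,x_3,x_4]/(f)$ is a domain with
\[
c(R)=\frac{15-\sqrt5}{6}.
\]
\end{theorem}

\begin{proof}
Let $Y=E\times E$, $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $A'=3I-A$. Both matrices have eigenvalues $(3\pm\sqrt5)/2$. A high power of an ample line bundle has a section vanishing at none of finitely many given closed points. So we can choose nonzero sections $a_1,a_2$ of powers of $L_A$, and $b_1,b_2$ of powers of $L_{A'}$, whose divisors pairwise have no common component. Then $a_1b_1,a_1b_2,a_2b_2$ have finitely many common zeros. Choose a section $f_4$ of a power of $L_{3I}$ that vanishes at none of them. After replacing the five sections by powers, we may assume
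\[
a_i\in H^0(\cD),\quad b_i\in H^0(\cD'),\quad f_4\in H^0(\cH),
\]
where $\cD=L_{mA}$, $\cD'=L_{mA'}$ and $\cH=\cD\otimes\cD'$.

The sections $f_1=a_1b_1$, $f_2=a_1b_2$, $f_3=a_2b_2$ of $\cH$ are the maximal minors of $\left(\begin{smallmatrix}a_1&a_2&0\\0&b_1&b_2\end{smallmatrix}\right)$. Their zero scheme $Z$ is finite, so it has the Hilbert--Burch resolution
\[
0\to\cH^{-1}\otimes\mathcal K\to(\cH^{-1})^{\oplus3}\to\cO_Y\to\cO_Z\to0,\qquad \mathcal K=\cD^{-1}\oplus\cD'^{-1}.
\]
Since $f_4$ is invertible along $Z$, the mapping cone of multiplication by $f_4$ is an exact complex of vector bundles
\[
0\to\cH^{-2}\otimes\mathcal K\to(\cH^{-2})^{\oplus3}\oplus(\cH^{-1}\otimes\mathcal K)\to(\cH^{-1})^{\oplus4}\xrightarrow{f_1,\dots,f_4}\cO_Y\to0 .
\]
Pull it back by the $e$-th Frobenius map and twist by $\cH^n$ with $n>2q$. The two middle terms become sums of ample line bundles. Hence, for $T=\bigoplus_n H^0(\cH^n)$ and $J=(f_1,\dots,f_4)$,
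\[
(T/J^{[q]})_n\cong H^2(\cH^{n-2q}\otimes\cD^{-q})\oplus H^2(\cH^{n-2q}\otimes\cD'^{-q}).
\]
By Fact~\ref{index}, this is nonzero exactly when $3(n-2q)<q(3-\sqrt5)/2$. So $\tsd(T/J^{[q]})=q(15-\sqrt5)/6+O(1)$.

As the $f_i$ have no common zero, $T$ is finite over $R=\F_p[f_1,\dots,f_4]$. Thus $R$ is a three-dimensional domain with four generators of degree one, hence a hypersurface. Lemma~\ref{finite} finishes the proof.
\end{proof}

\section{Top socle degree and the smallest eigenvalue}\label{eigen}

In this section $\Gamma$ is a free abelian group of finite rank, and $B$ is a $\Gamma$-graded $\F_p$-algebra generated by homogeneous elements $y_1,\dots,y_r$ of degrees $\gamma_1,\dots,\gamma_r$. We assume that some homomorphism $\delta\colon\Gamma\to\Z$ is positive on every $\gamma_i$. Put $\n=(y_1,\dots,y_r)$ and
\[
\Sigma_q=\{\gamma\in\Gamma\mid (B/\n^{[q]})_\gamma\ne0\}.
\]
We write $\lmin$ for the smallest eigenvalue of a real symmetric matrix. It is a Lipschitz function of the matrix.

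\begin{theorem}\label{transfer}
Let $A_0$ be a rational symmetric $g\times g$ matrix, and let $A$ be a homomorphism from $\Gamma$ to the group of such matrices. There are a graded algebra $T$ over $\F_p$, a homogeneous $\m$-primary ideal $J\subset T$ and an integer $M$ such that
\[
\tsd(T/J^{[q]})=Mq+\max_{\gamma\in\Sigma_q}\lmin\big(qA_0+A(\gamma)\big)+O(1).
\]
\end{theorem}

\begin{proof}
We may assume $A_0=0$. Indeed, choose an integer $a$ with $A_0+aI$ positive definite. Adjoin a variable $y_0$ of degree $(1,0)\in\Z\times\Gamma$, and put $A'(i,\gamma)=i(A_0+aI)+A(\gamma)$. The new set of degrees is $\{0,\dots,q-1\}\times\Sigma_q$. The function $\lmin(A'(i,\gamma))$ increases with $i$, and at $i=q-1$ it equals $aq+\lmin(qA_0+A(\gamma))+O(1)$.

Choose $m\ge1$ such that $mA$ takes integral values. On $Y=E^g$ put
\[
\cL_{\gamma,j}=L_{m(jI-A(\gamma))}\qquad(\gamma\in\Gamma,\ j\in\Z).
\]
By Fact~\ref{index},
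\begin{equation}\label{top}
\begin{aligned}
H^g(\cL_{\gamma,j})&\ne0\quad\text{if } j<\lmin(A(\gamma)),\\
H^g(\cL_{\gamma,j})&=0\quad\text{if } j>\lmin(A(\gamma)).
\end{aligned}
\end{equation}
Replacing $\delta$ by a multiple, we may assume that each $\cL_{\gamma_i,\delta(\gamma_i)}$ is ample. Then $\cL_{\gamma,j}$ is ample whenever $B_\gamma\ne0$ and $j>\delta(\gamma)$. Define
\[
T=\bigoplus_{\gamma\in\Gamma}\ \bigoplus_{j\ge\delta(\gamma)}T_{\gamma,j},\qquad T_{\gamma,j}=B_\gamma\otimes H^0(Y,\cL_{\gamma,j}),
\]
and grade it by $j$. It is a quotient of the multisection ring of the ample line bundles $\cL_{0,1}$ and $\cL_{\gamma_i,\delta(\gamma_i)}$. The multisection ring of finitely many semiample line bundles on a projective variety is finitely generated (Zariski; see \cite[Lemma 2.8]{HK}). So $T$ is a graded algebra.

Let $\fa$ be the ideal spanned by the $T_{\gamma,j}$ with $\gamma\ne0$. Choose finitely many bihomogeneous generators of the algebra $T$. A monomial in them that is not in $\fa^{[q]}$ contains each generator with $\gamma\ne0$ fewer than $q$ times. The same reasoning applies to $B$. So there is a constant $C$ such that
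\begin{equation}\label{bounded}
(T/\fa^{[q]})_{\gamma,j}=0\quad\text{and}\quad\gamma\notin\Sigma_q\qquad\text{whenever }\delta(\gamma)>Cq.
\end{equation}
The ring $T/\fa=\bigoplus_jH^0(\cL_{0,j})$ has dimension $g+1$. Choose a system of parameters $z_0,\dots,z_g$ for it, of a common degree $N\ge C+2$. The ideal $J=\fa+(z_0,\dots,z_g)$ is $\m$-primary. We claim that
\begin{equation}\label{piece}
(T/J^{[q]})_{\gamma,j}\cong(B/\n^{[q]})_\gamma\otimes H^g(\cL_{\gamma,j-(g+1)Nq})\qquad\text{if } j-\delta(\gamma)>gNq .
\end{equation}

To see this, we may assume $B_\gamma\ne0$. The Koszul complex on $z_0^q,\dots,z_g^q$, twisted by $\cL_{\gamma,j}$, is exact on $Y$. Its terms are sums of copies of $\cL_{\gamma,j-iNq}$ for $0\le i\le g+1$, and they have no higher cohomology for $i\le g$. Therefore
\[
\big(T/(z_0^q,\dots,z_g^q)\big)_{\gamma,j}\cong B_\gamma\otimes H^g(\cL_{\gamma,j-(g+1)Nq}).
\]
In the stated range these isomorphisms are compatible with multiplication by elements of $T$.

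The image of $\fa^{[q]}$ on the right is clearly contained in $(\n^{[q]})_\gamma\otimes H^g$. Conversely, take a nonzero $s_i\in H^0(\cL_{\gamma_i,\delta(\gamma_i)})$. Multiplication by $(y_i\otimes s_i)^q\in\fa^{[q]}$ maps bidegree $(\gamma-q\gamma_i,\,j-q\delta(\gamma_i))$ to bidegree $(\gamma,j)$, and the former is also in the stated range. Multiplication by $s_i^q$ is surjective on $H^g$, because its cokernel as a map of sheaves is supported in dimension less than $g$. Hence the image of $\fa^{[q]}$ contains $y_i^qB_{\gamma-q\gamma_i}\otimes H^g$ for every $i$. This proves (\ref{piece}).

Put $\mu_q=\max_{\gamma\in\Sigma_q}\lmin(A(\gamma))$. We have $\mu_q\ge0$ because $0\in\Sigma_q$. By (\ref{bounded}), a nonzero piece of $T/J^{[q]}$ outside the range of (\ref{piece}) has $j\le(gN+C)q$. By (\ref{top}), a nonzero piece inside the range has $j\le(g+1)Nq+\mu_q$. So $\tsd(T/J^{[q]})\le(g+1)Nq+\mu_q$.

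Now let $\gamma$ attain $\mu_q$, and let $j$ be the largest integer less than $(g+1)Nq+\mu_q$. Then $j-\delta(\gamma)\ge(g+1)Nq-1-Cq>gNq$. By (\ref{piece}) and (\ref{top}), the piece of bidegree $(\gamma,j)$ is nonzero. The theorem holds with $M=(g+1)N$.
\end{proof}

\section{Reduction to strongly $F$-regular hypersurfaces}\label{reduction}

The goal of this section is the following theorem.

\begin{theorem}\label{universal}
Let $T$ be a graded algebra over $\F_p$ and $J$ a homogeneous $\m$-primary ideal. There are a strongly $F$-regular standard graded hypersurface $R$ over $\F_p$ and an integer $M$ such that
\[
\tsd(R/\m^{[q]})=\tsd(T/J^{[q]})+Mq+O(1).
\]
\end{theorem}

As in Buchweitz and Chen \cite{BC}, it is convenient to work with annihilators. Let $P$ be a polynomial ring whose variables have positive degrees with sum $\sigma$, and put $\Theta=P/\m^{[q]}$. For a homogeneous ideal $\mathfrak b\subseteq\m$, let $\alpha_q(\mathfrak b)$ be the least degree of a nonzero element of $\Theta$ killed by $\mathfrak b$. Since $\Theta$ is Gorenstein with socle degree $(q-1)\sigma$,
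\begin{equation}\label{dual}
\tsd\big(P/(\mathfrak b+\m^{[q]})\big)=(q-1)\sigma-\alpha_q(\mathfrak b).
\end{equation}

Our first lemma is a quantitative form of McCoy's argument on zero divisors in polynomial rings \cite{Mc}.

\begin{lemma}\label{mccoy}
Let $S$ be a ring and $f_1,\dots,f_r\in S$. Suppose that a nonzero $h\in S[y_1,\dots,y_r]/(y_1^q,\dots,y_r^q)$ has total degree $\ell\le q-2$ in the $y_i$ and is killed by $\sum y_if_i$. Then there are integers $0\le e_i\le\ell$ such that $h'=f_1^{e_1}\cdots f_{r-1}^{e_{r-1}}h$ is nonzero and is killed by $f_1,\dots,f_r$.
\end{lemma}

\begin{proof}
Since $\ell\le q-2$, the relation $h\sum y_if_i=0$ holds in the polynomial ring $S[y_1,\dots,y_r]$. There it shows that $f_i$ kills the leading coefficient of $h$ with respect to $y_i$. So $f_ih$ is zero or has smaller degree in $y_i$, and it satisfies the same relation. Thus $f_i^{\ell+1}h=0$ for all $i$. Choose $e_1+\dots+e_{r-1}$ maximal with $h'\ne0$. Then $f_1,\dots,f_{r-1}$ kill $h'$. Hence $y_rf_rh'=0$ in the polynomial ring, and so $f_rh'=0$.
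\end{proof}

\begin{definition}
A nonzero form $\psi$ of degree $w\ge1$ in a standard graded polynomial ring is \emph{sharp} if $\alpha_q(\psi)\ge w(q-1)$ for all $q$.
\end{definition}

Sharp forms allow us to remove weights from the variables.

\begin{lemma}\label{subst}
Let $G$ be a homogeneous polynomial of positive degree in variables $X_1,\dots,X_n$ of degrees $w_1,\dots,w_n$. Let $\psi_1,\dots,\psi_n$ be sharp forms of these degrees in disjoint sets of variables. Then $\psi_i^{q-1}\notin\m^{[q]}$ for each $i$, and
\[
\alpha_q\big(G(\psi_1,\dots,\psi_n)\big)=\alpha_q(G).
\]
\end{lemma}

\begin{proof}
Let $\Theta_i$ be the polynomial ring in the variables of $\psi_i$, modulo their $q$-th powers. It is a graded module over $\F_p[X_i]/(X_i^q)$, with $X_i$ acting as $\psi_i$. So it is a direct sum of graded cyclic modules.

Consider a summand with generator $u$ and length $l$. The element $\psi_i^{l-1}u$ is nonzero and is killed by $\psi_i$. Sharpness gives $\deg u\ge(q-l)w_i$. Hence $u\mapsto X_i^{q-l}$ embeds the summand in $\F_p[X_i]/(X_i^q)$ by a homogeneous map that does not raise degrees. The summand generated in degree zero must have $l=q$, which proves the first assertion.

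It follows that $\bigotimes_i\Theta_i$ is a direct sum of graded modules over the ring $\F_p[X]/(X_1^q,\dots,X_n^q)$. Each of them embeds in this ring without raising degrees, and one of them is the ring itself. The second assertion follows.
\end{proof}

\begin{lemma}\label{sharp}
Sharp forms exist in every degree $w\ge1$.
\end{lemma}

\begin{proof}
A variable is sharp. Suppose that there is a sharp form of degree $w$. Put $G=\sum_{i=1}^{w+1}y_iX_i$, with $\deg y_i=1$ and $\deg X_i=w$. By Lemma~\ref{subst}, it is enough to prove $\alpha_q(G)\ge(w+1)(q-1)$.

Let $h\ne0$ be killed by $G$ modulo $\m^{[q]}$. We may assume that each monomial of $h$ has $a$ factors $y_i$ and $\ell$ factors $X_i$. We must show that $a+w\ell\ge(w+1)(q-1)$. This is clear if $a,\ell\ge q-1$.

If $\ell\le q-2$, apply Lemma~\ref{mccoy} with the $X_i$ as variables and the $y_i$ as coefficients. Multiplying $h$ by at most $w\ell$ factors $y_i$ gives a nonzero element killed by every $y_i$. That element has degree $(w+1)(q-1)$ in the $y_i$, which gives the inequality.

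If $a\le q-2$, the symmetric argument gives $\ell+wa\ge(w+1)(q-1)$. This forces $\ell>a$, and then $a+w\ell\ge\ell+wa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
The algebra $T$ is finite over the subalgebra generated by a set of homogeneous generators of $J$. By Lemma~\ref{finite} we may replace $T$ by this subalgebra and assume $J=\m$. Write $T=P/(f_1,\dots,f_r)$, where $P=\F_p[x_1,\dots,x_n]$ has variables of positive degrees with sum $\sigma$, and the $f_i$ are nonzero and homogeneous. By adding two redundant variables, we may assume that $f_1=x_1$ and $f_2=x_2$ have degree one and that $x_1,x_2$ occur in no other $f_i$. Put
\[
\alpha=\alpha_q(f_1,\dots,f_r)\le(q-1)\sigma,\qquad d=\max_i\deg f_i,\qquad D=d+\max\{\sigma,rd\}.
\]
Take new variables $y_i$ of degree $D-\deg f_i$, and let $G=\sum y_if_i$.

We claim that $\alpha_q(G)=\alpha$. The inequality $\le$ is clear. Conversely, let $h\ne0$ be homogeneous and killed by $G$ modulo $\m^{[q]}$. We may assume that each monomial of $h$ has exactly $\ell$ factors $y_i$. If $\ell\ge q-1$, then $\deg h\ge(q-1)\sigma\ge\alpha$. If $\ell\le q-2$, take $h'$ as in Lemma~\ref{mccoy}, with $S=P/\m^{[q]}$. A nonzero coefficient of $h'$ is killed by all the $f_i$, and its degree is at most
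\[
\deg h+(r-1)\ell d-\ell(D-d)\le\deg h.
\]
So again $\deg h\ge\alpha$, and the claim is proved.

Now substitute sharp forms in disjoint sets of variables for all the variables of $G$, keeping $x_1$ and $x_2$ unchanged. We obtain a form $F$ in a standard graded polynomial ring in, say, $N$ variables. By Lemma~\ref{subst}, $\alpha_q(F)=\alpha$. Let $R$ be the hypersurface defined by $F$. Using (\ref{dual}) twice,
\[
\tsd(R/\m^{[q]})=N(q-1)-\alpha=\tsd(T/\m^{[q]})+(N-\sigma)(q-1).
\]

It remains to show that $R$ is strongly $F$-regular. We use Glassbrenner's criterion \cite{G}: it is enough to find a form $c$ that is a nonzerodivisor on $R$, such that $R_c$ is regular and $cF^{p-1}\notin\m^{[p]}$ in the polynomial ring. Let $\psi_i$ be the form substituted for $y_i$. Then
\[
F=\psi_1x_1+\psi_2x_2+F',
\]
where $F'$ lies in $(\psi_3,\dots,\psi_r)$ and involves none of the variables of $\psi_1x_1$ and $\psi_2x_2$. Take $c=\psi_2=\partial F/\partial x_2$. Then $R_c$ is regular. A common factor of $c$ and $F$ does not involve $x_1$, so it divides $\psi_1$, and is therefore constant. Thus $c$ is a nonzerodivisor. Finally, set to zero every variable except $x_1$ and those of $\psi_1,\psi_2$. This sends $cF^{p-1}$ to $\psi_2\,\psi_1^{p-1}x_1^{p-1}$. By Lemma~\ref{subst} none of these three factors lies in $\m^{[p]}$. They involve disjoint sets of variables, so their product does not lie in $\m^{[p]}$ either.
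\end{proof}

\section{Values of the diagonal $F$-threshold}\label{values}

In this section and the next, $b=p^3$. We use the two numbers
\[
\xi=\sum_{i\ge0}b^{-2^i},\qquad \theta_p=\frac{\xi-3\xi^2}{2}+\frac{3(b+1)}{2b(b-1)} .
\]
Kempner \cite{K} proved that $\sum_{i\ge0}b^{-2^i}$ is transcendental for every integer $b\ge2$. Hence $\theta_p$ is transcendental.

\begin{theorem}\label{main}
Let $p$ be any prime. Let $\theta$ be either an arbitrary real algebraic number or the transcendental number $\theta_p$. Then there is a strongly $F$-regular standard graded hypersurface $R$ over $\F_p$ with
\[
c(R)-\theta\in\Z .
\]
\end{theorem}

The idea in the transcendental case is that a self-similar set, coming from the powers of a trinomial, meets a parabola at a point with transcendental coordinates. Cantor sets arising from powers of polynomials also appear in P\'erez's work on mixed test ideals \cite{P}. We set up the notation before giving the proof.

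Put $v_0=(0,3)$, $v_1=(2,2)$, $v_2=(3,0)$ and
\[
f=\sum_{i=0}^2t_ix^{v_i}=t_0x_2^3+t_1x_1^2x_2^2+t_2x_1^3\in P=\F_p[x_1,x_2,t_0,t_1,t_2].
\]
Grade $P$ by $\Z^2\times\Z$, with $\deg x_1=(1,0;0)$, $\deg x_2=(0,1;0)$ and $\deg t_i=(-v_i;1)$. Then $f$ has degree $(0,0;1)$.

For $n\ge1$, let $d_n=1$ if $n$ is a power of $2$ (including $n=1$), let $d_n=2$ if $n$ is a sum of two distinct powers of $2$, and let $d_n=0$ otherwise. Define
\[
a=(a_1,a_2)=\sum_{n\ge1}v_{d_n}b^{-n}\in\R^2.
\]
Put $\zeta=\sum_{d_n=2}b^{-n}$. Then
\[
a_1=2\xi+3\zeta,\qquad a_2=\frac3{b-1}-\xi-3\zeta,\qquad \xi^2=\xi-\frac1b+2\zeta .
\]
Consequently $a_2=\theta_p$. Moreover, the affine functions on $\R^2$ given by
\[
s(u)=u_1+u_2-\frac3{b-1},\qquad r(u)=\frac{u_1-u_2}3+\frac1{b(b-1)}
\]
satisfy
\begin{equation}\label{parabola}
s(a)=\xi,\qquad r(a)=\xi^2 .
\end{equation}

The following two lemmas are proved in Section~\ref{elementary}.

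\begin{lemma}\label{digits}
Let $q=b^e$ with $e\ge1$, and let $N=(q-1)/(b-1)$. For a nonzero homogeneous $h\in P/\m^{[q]}$ of degree $(\chi;\tau)$, put $u(h)=(1,1)-\chi/q$.
\begin{itemize}
\item[(1)] There is such an $h$ with $hf^N=0$, $\tau=0$ and $|u_i(h)-a_i|\le1/q$ for $i=1,2$.
\item[(2)] Every such $h$ with $hf^N=0$ satisfies $\min_i\,(u_i(h)-a_i)\le6b(\tau+1)/q$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{gram}
For every real algebraic number $\theta$ there are rational symmetric matrices $A_0,\dots,A_n$ of the same size such that
\[
\theta=\max_{u\in[0,1]^n}\lmin(A_0+u_1A_1+\dots+u_nA_n).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
The limit defining $c(R)$ exists \cite{L,DNP}. So by Theorems~\ref{transfer} and~\ref{universal}, it is enough to find $B$, $A_0$ and $A$ as in Section~\ref{eigen} such that
\begin{equation}\label{goal}
\max_{\gamma\in\Sigma_q}\lmin\big(qA_0+A(\gamma)\big)=\theta q+O(1)
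\end{equation}
as $q$ runs through the powers of $b$.

\medskip
\noindent{\bf Case 1.} $\theta$ is algebraic. Take the matrices of Lemma~\ref{gram}. Let $B$ be the polynomial ring in $n$ variables with its $\Z^n$-grading, and let $A(\gamma)=\sum\gamma_iA_i$. Then $\Sigma_q=\{0,\dots,q-1\}^n$, and (\ref{goal}) follows.

\medskip
\noindent{\bf Case 2.} $\theta=\theta_p$. Let
\[
B=P[w]/(w^{b-1}-f),
\]
graded by $\Gamma=\Z^2\times\frac1{b-1}\Z$ with $\deg w=(0,0;\frac1{b-1})$. The homomorphism $\delta(\chi;\tau)=\chi_1+\chi_2+5(b-1)\tau$ is positive on the degrees of the six generators. Put $\Theta=P/\m^{[q]}$ and $N=(q-1)/(b-1)$. Since $w^q=wf^N$,
\[
B/\n^{[q]}=\Theta/(f^{N+1})\oplus\bigoplus_{i=1}^{b-2}w^i\,\Theta/(f^N).
\]
There is an exact sequence $\Theta/(f^N)\xrightarrow{f}\Theta/(f^{N+1})\to\Theta/(f)\to0$, and $\Theta/(f)$ is a quotient of $\Theta/(f^N)$. So $\Sigma_q$ is at bounded Hausdorff distance from the set of degrees in which $\Theta/(f^N)$ is nonzero. Let $\sigma=\deg(x_1x_2t_0t_1t_2)$. By Gorenstein duality, the latter set is
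\begin{equation}\label{support}
\{(q-1)\sigma-\deg h\mid 0\ne h\in\Theta\text{ homogeneous},\ hf^N=0\}.
\end{equation}

For $u\in\R^2$ and $\eta\in\R$ define
\[
Q(u)=\begin{pmatrix}1&s(u)\\ s(u)&r(u)\end{pmatrix},\qquad
W(u,\eta)=(u_2-12b\eta)I_3+\begin{pmatrix}0&0\\0&6Q(u)\end{pmatrix},
\]
where the last matrix has diagonal blocks of sizes one and two. Then
\[
\lmin W(u,\eta)=\varphi(u)-12b\eta,\qquad\text{with}\quad\varphi(u)=u_2+\min\{0,6\lmin Q(u)\}.
\]
The entries of $W$ are affine functions with rational coefficients. So we can define $A_0$ and $A$ by
\[
A_0+A(\gamma)=W\big((1,1)-\chi,\tau\big),\qquad\text{where }(\chi;\tau)=\sigma-\gamma .
\]
By (\ref{support}), the left side of (\ref{goal}) equals
\begin{equation}\label{maxh}
\max_h\big(q\,\varphi(u(h))-12b\tau\big)+O(1),
\end{equation}
where $h$ runs through the nonzero homogeneous elements of $\Theta$ killed by $f^N$, and $\deg h=(\chi;\tau)$.

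By (\ref{parabola}), $Q(a)$ is positive semidefinite, so $\varphi(a)=a_2$. Since $\varphi$ is Lipschitz, Lemma~\ref{digits}(1) shows that (\ref{maxh}) is at least $a_2q+O(1)$.

For the upper bound, write $\Delta=u-a$. We claim that
\begin{equation}\label{corner}
\varphi(u)-a_2\le2\max\{0,\min\{\Delta_1,\Delta_2\}\}\qquad\text{for all }u\in\R^2.
\end{equation}
Clearly $\varphi(u)-a_2\le\Delta_2$, so we may assume $\Delta_2>0$. Evaluate the quadratic form $Q(u)$ at the vector $(-\xi,1)$ and use (\ref{parabola}). This gives
\[
6\lmin Q(u)\le\kappa\big((1-6\xi)\Delta_1-(1+6\xi)\Delta_2\big),\qquad\kappa=\frac2{1+\xi^2}.
\]
As $b\ge8$, we have $0<\xi<1/6$ and $1<\kappa<2$. Therefore
\[
\varphi(u)-a_2\le\Delta_2+6\lmin Q(u)\le\kappa(1-6\xi)\Delta_1\le2\max\{0,\Delta_1\},
\]
and (\ref{corner}) follows.

By (\ref{corner}) and Lemma~\ref{digits}(2), every $h$ in (\ref{maxh}) satisfies
\[
q\,\varphi(u(h))-12b\tau\le a_2q+12b(\tau+1)-12b\tau=a_2q+12b .
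\]
Since $a_2=\theta_p$, this proves (\ref{goal}).
\end{proof}

\begin{remark}
In Case 2 the fractional part of $c(R)$ is $a_2$. Its $n$-th digit in base $p^3$ is $2$, $0$ or $3$, according as $n$ has one, two, or more than two ones in its binary expansion. In both cases, adjoining a variable to $R$ raises $c(R)$ by one. So $\theta+M$ occurs for every sufficiently large integer $M$.
\end{remark}

\begin{remark}
The rings in Theorem~\ref{main} are Gorenstein, so the $F$-jumping numbers of their ideals are rational \cite{BSTZ}. Thus the irrationality here is independent of the phenomenon in \cite{A}. We do not know whether $c(R)$ can be transcendental in dimension three. Nor do we know whether it can be irrational for a three-dimensional ring that is both normal and a hypersurface.
\end{remark}

\section{Two elementary lemmas}\label{elementary}

Here we supply the proofs postponed in Section~\ref{values}, keeping its notation.

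\begin{proof}[Proof of Lemma~\ref{digits}]
For $l\ge0$ we have
\begin{equation}\label{expand}
f^{(b^l-1)/(b-1)}=\prod_{n=1}^lf^{b^{l-n}}=\sum_{\omega\in\{0,1,2\}^l}t^{\beta(\omega)}x^{V(\omega)},
\end{equation}
where $V(\omega)=\sum_nv_{\omega_n}b^{l-n}$ and $\beta_i(\omega)=\sum_{\omega_n=i}b^{l-n}$. The vectors $\beta(\omega)$ are distinct, and their entries are less than $b^l$. Write $d^{(l)}=(d_1,\dots,d_l)$. Since the entries of the $v_i$ are at most $3<b-1$, we have $V_i(d^{(l)})=\lfloor b^la_i\rfloor$.

(1) Take $l=e$ and $V=V(d^{(e)})$. Then $1\le V_i\le q-1$, because $d_1=1$. Let $\omega\ne d^{(e)}$, and let $n$ be the first place where they differ. The first coordinates of $v_0,v_1,v_2$ increase strictly, and the second coordinates decrease strictly. Comparing expansions in base $b$, we get $V_1(\omega)>V_1$ if $\omega_n>d_n$, and $V_2(\omega)>V_2$ if $\omega_n<d_n$. Thus $f^N\in(x_1^{V_1},x_2^{V_2})$, and $h=x_1^{q-V_1}x_2^{q-V_2}$ has the required properties.

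(2) Lift $h$ to a homogeneous polynomial, so that $hf^N\in\m^{[q]}$. A monomial $x^\mu t^\beta$ of degree $(\chi;\tau')$ has $|\beta|=\tau'$ and $\mu=\chi+\sum\beta_iv_i$. Hence
\begin{equation}\label{mu}
0\le\mu_i\le\chi_i+3\tau'\qquad(i=1,2).
\end{equation}
Let $q'\ge1$ be the least power of $b$ exceeding $2\tau$. Then $q'\le2b(\tau+1)$.

If $q'>q$, then $q\le2\tau$. By (\ref{mu}), $q(u_i(h)-a_i)\le q-\chi_i\le q+3\tau\le5\tau$, and we are done.

Suppose now that $q=q'b^l$ with $l\ge0$. Put $N'=(b^l-1)/(b-1)$ and $N''=(q'-1)/(b-1)$, so that $N=q'N'+N''$. The polynomial $h''=hf^{N''}$ is nonzero of degree $(\chi;\tau+N'')$, and $\tau+N''<q'$. So all exponents of the $t_i$ in $h''$ are less than $q'$. By (\ref{expand}),
\[
hf^N=\sum_{\omega\in\{0,1,2\}^l}h''\,t^{q'\beta(\omega)}x^{q'V(\omega)} .
\]
The exponents of the $t_i$ in a monomial of this sum determine $\omega$, so no cancellation occurs. These exponents are also less than $q$.

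Take a monomial $x^\mu t^\beta$ of $h''$, and take $\omega=d^{(l)}$. The resulting monomial of $hf^N$ lies in $\m^{[q]}$, so its exponent of $x_1$ or of $x_2$ is at least $q$. By (\ref{mu}), for some $i$,
\[
q\le\mu_i+q'V_i(d^{(l)})\le\chi_i+3q'+qa_i .
\]
That is, $q(u_i(h)-a_i)\le3q'\le6b(\tau+1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gram}]
We use the standard description of sums of squares by Gram matrices. Let $\Pi\in\Q[x]$ be the minimal polynomial of $\theta$, of degree $d$. Choose rational numbers $x_0<\theta<x_1$ such that $\theta$ is the only root of $\Pi$ in $K=[x_0,x_1]$, and put $\ell=(x-x_0)(x_1-x)$. Let $\mathcal G$ be the space of real symmetric block diagonal matrices $G=G'\oplus G''$, with blocks of sizes $d+1$ and $d$. Define
\[
\Phi(G)=\sum_{i,j=0}^{d}G'_{ij}x^{i+j}+\ell\sum_{i,j=0}^{d-1}G''_{ij}x^{i+j}.
\]
This linear map is defined over $\Q$. If $G$ is positive semidefinite, then $\Phi(G)\ge0$ on $K$. Conversely, the Markov--Luk\'acs theorem \cite[Theorem 1.21.1]{S} says that a real polynomial of degree $2d$ that is nonnegative on $K$ equals $u^2+\ell v^2$, with $\deg u\le d$ and $\deg v\le d-1$. So such a polynomial is the image of a positive semidefinite matrix. The polynomial $W=\Phi(I)$ is strictly positive on $K$.

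Choose $U\in\Q[x]$ with $\Pi'U\equiv W\pmod\Pi$, where $\Pi'$ is the derivative. Let $H_0$ be the remainder of $xW-\Pi U$ modulo $\Pi^2$. Then $H_0-\theta W$ and its derivative vanish at $\theta$, so $(H_0-\theta W)/\Pi^2$ is bounded on $K$. For a large integer $m$, put $H=H_0+m\Pi^2\in\Q[x]$. Then $H-\theta W$ has degree $2d$, is nonnegative on $K$, and vanishes at $\theta$.

If $\Phi(G)=H$, then $H-\lmin(G)W=\Phi(G-\lmin(G)I)$ is nonnegative on $K$. Evaluating at $\theta$ gives $\lmin(G)\le\theta$. On the other hand, $H-\theta W=\Phi(G_0)$ for some positive semidefinite $G_0$. The matrix $G=G_0+\theta I$ then has $\Phi(G)=H$ and $\lmin(G)\ge\theta$. So $\theta$ is the maximum of $\lmin$ on the affine space $\Phi^{-1}(H)\subseteq\mathcal G$, which is defined over $\Q$. Choose in this space a parallelotope with rational vertices that contains a maximizing matrix, and parametrize it by a unit cube.
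\end{proof}

\end{document}
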